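# A short proof of the Itô formula for rough PDEs with transport noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hocquet and Nilssen proved the chain rule $dF(u)=F'(u)(Au+f)\,dt+d\mathbf B\,F(u)$ for energy solutions of rough parabolic equations with transport noise. Their proof uses doubling of variables, a well-posedness theory and a Moser iteration. We give a direct proof under the same regularity assumptions. It consists of a telescoping sum along smoothed Euler steps, controlled by the classical Friedrichs commutator estimate. No result from rough path theory or parabolic theory is used.

## 1. The theorem

### Setting

Fix $T>0$ and $\alpha\in(1/3,1/2]$, and put $\kappa=\alpha-1/3>0$. All function spaces are over $\mathbb R^d$, and repeated indices are summed. Constants implicit in $\lesssim$ depend only on $d$ and $\alpha$.

Write $|\psi|_k=\max_{j\le k}\|D^j\psi\|_{L^\infty}$, using operator norms. Write $\|\cdot\|_{k,p}$ for the norm of $W^{k,p}$, and $H^k=W^{k,2}$. As in [HN], $W^{-k,p}$ consists of the sums $\sum_{|\beta|\le k}\partial^\beta w_\beta$ with $w_\beta\in L^p$, normed by $\inf\sum\|w_\beta\|_{L^p}$. For $p=1,2$ and $|k|\le3$, the space $W^{k,p}$ is complete, $C_c^\infty$ is dense in it, and the Leibniz rule gives
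$$\|\psi w\|_{k,p}\lesssim|\psi|_{|k|}\,\|w\|_{k,p}.\tag{1}$$

A *control* is a continuous, superadditive, nonnegative function on $\{0\le s\le t\le T\}$. We are given a control $\omega$ and vector fields $X_{st}=X_t-X_s$ and $\mathbb L_{st}$ such that, for $s\le m\le t$,
$$|X_{st}|_3\le\omega(s,t)^\alpha,\qquad|\mathbb L_{st}|_2\le\omega(s,t)^{2\alpha},\qquad\mathbb L_{st}-\mathbb L_{sm}-\mathbb L_{mt}=(X_{mt}\cdot\nabla)X_{sm}.\tag{2}$$
Enlarging $\omega$, we assume $\omega(s,t)\ge t-s$. The driver $\mathbf B$ is the pair
$$B^1_{st}=X^i_{st}\partial_i,\qquad B^2_{st}=\tfrac12X^i_{st}X^j_{st}\partial_{ij}+\mathbb L^i_{st}\partial_i .$$

Let $g=g^0+\partial_ig^i$ with $g^0,\dots,g^d\in L^2([0,T]\times\mathbb R^d)$. Throughout, $u$ is an *energy solution* of $du=g\,dt+d\mathbf B\,u$. This means that $u:[0,T]\to L^2$ is bounded, that $u\in L^2(0,T;H^1)$, and that
$$u^\natural_{st}:=u_t-u_s-\int_s^tg_r\,dr-(B^1_{st}+B^2_{st})u_s\quad\text{satisfies}\quad\|u^\natural_{st}\|_{-3,2}\le\varpi(s,t)^\gamma\tag{3}$$
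for some control $\varpi$, some $\gamma>1$, and all sufficiently small $t-s$. In particular, $u$ is continuous in $H^{-3}$.

Let $F\in C^1(\mathbb R)$ have a locally Lipschitz derivative, for example $F\in C^2$. We use the usual Sobolev chain rule, with $F''(u)\nabla u=0$ where $\nabla u=0$. Put
$$v=F(u),\qquad h=F'(u)g:=F'(u)g^0-F''(u)g^i\partial_iu+\partial_i\big(F'(u)g^i\big),\tag{4}$$
$$v^\natural_{st}=v_t-v_s-\int_s^th_r\,dr-(B^1_{st}+B^2_{st})v_s .$$

**Theorem.**

**(i)** *Suppose that $F(0)=F'(0)=0$ and $F''$ is bounded. Then $v\in C([0,T];L^1)\cap L^1(0,T;W^{1,1})$ and $h\in L^1(0,T;W^{-1,1})$. Moreover, there is a control $\sigma$ such that, for all $s\le t$,*
$$\begin{gathered}\|v_t-v_s\|_{-1,1}\le\sigma(s,t)^\alpha,\qquad\|v_t-v_s-B^1_{st}v_s\|_{-2,1}\le\sigma(s,t)^{2\alpha},\\ \|v^\natural_{st}\|_{-3,1}\le\sigma(s,t)^{1+\kappa}.\end{gathered}\tag{5}$$

**(ii)** *Let $F$ be arbitrary. Suppose that $F'(u)\nabla u$, $F'(u)g^j$ $(0\le j\le d)$ and $F''(u)g^i\partial_iu$ are integrable on $[0,T]\times K$ for every ball $K$. Then the same conclusions hold locally: they hold after each distribution is multiplied by any $\zeta\in C_c^\infty$, with $\sigma$ depending on $\zeta$.*

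### Relation to the statement of Hocquet and Nilssen

The Itô formula [HN, Theorem 2.2] is the case $F\in C^2$ and $g=\partial_i(a^{ij}\partial_ju)+f$, where $a$ is bounded and uniformly elliptic and $f\in L^2(0,T;H^{-1})$. Condition (2) and the form of $\mathbf B$ are contained in [HN, Assumption 2.2].

The first two bounds in (5) say that $F(u)$ is controlled by $B$, with Gubinelli derivative $F(u)$. Together with the remaining assertions, they say that $F(u)$ is an $L^1$-energy solution of $dF(u)=F'(u)g\,dt+d\mathbf B\,F(u)$. Explicitly, for $\phi\in W^{2,\infty}$,
$$\begin{aligned}\langle v_t-v_s,\phi\rangle&+\int_s^t\!\!\int a^{ij}\partial_ju\,\big(F''(u)\partial_iu\,\phi+F'(u)\partial_i\phi\big)\,dx\,dr\\&=\int_s^t\langle f,F'(u)\phi\rangle\,dr+\langle v_s,(B^{1}_{st}+B^{2}_{st})^*\phi\rangle+\langle v^\natural_{st},\phi\rangle .\end{aligned}$$

In [HN], part (ii) is stated with no integrability proviso, and its proof is omitted. Some proviso is necessary. Take $\mathbf B=0$, $F(z)=z^4$ and $u_t=e^{t\Delta}u_0$ with $u_0\in L^2\setminus L^4_{\rm loc}$. Then $F(u_0)$ is not locally integrable.

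Our proviso holds whenever the space-time integrals in the displayed formula converge absolutely for compactly supported $\phi$. (By ellipticity, $F'(u)\nabla u$ is integrable when $F'(u)a\nabla u$ is.) So we prove (ii) whenever the formula is meaningful. The proviso is automatic if $F''$ is bounded or $u$ is locally bounded.

### Earlier work and what is new

Bailleul and Gubinelli [BG] introduced unbounded rough drivers and proved the chain rule for bounded solutions of pure transport equations. Their doubling-of-variables method was developed in [DGHT, HH] to obtain the equation for $u^2$. The general formula is due to Hocquet and Nilssen [HN]. Their proof has six stages:

1. remainder estimates based on the sewing lemma;
2. a compactness theorem for controlled paths;
3. a product formula, by doubling of variables and a blow-up of the diagonal;
4. existence, uniqueness and stability, by smooth approximation of the driver and a rough Gronwall lemma;
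5. a Moser iteration, which gives a dense class of locally bounded solutions;
6. approximation of $F$ by polynomials, and of $u$ by locally bounded solutions.

To my knowledge, no simpler proof has appeared. The 2025 survey [HHN, §4.1] presents this same argument. For transport equations with DiPerna–Lions drift, Galeati, Leahy and Nilssen [GLN] derive renormalization from a product formula. Nilssen and Vean [NV] obtain the equation for $u^2$ for higher-order drivers, again by doubling variables.

What is new here is the proof, which replaces all six stages by one identity, Proposition 4. As a by-product, the drift may be any element of $L^2(0,T;H^{-1})$, the driver need not be a limit of smooth drivers, and $F''$ need not be continuous. We do not reprove the other results of [HN], such as existence and local boundedness.

The idea is to replace the operator $1+B^1_{st}+B^2_{st}$ by composition with a map, because composition commutes with $F$. The exact flow is unsuitable, since pulling back an $H^{-3}$ remainder takes four derivatives and the data have fewer. We use smoothed Euler steps instead, and compose at most one step from each dyadic scale. These compositions stay bounded in $C^4$. Their mismatches are summable in $C^1$, which is what the Friedrichs estimate requires.

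The ingredients are classical. Transforming along characteristics is standard for rough PDEs; see, for example, [CFO]. The Euler step comes from Davie [D], approximate flows from [B, BR], and dyadic telescoping from the proof of the sewing lemma [G, FP]. Smoothing at a scale tied to the time step is used in [BG, DGHT]. The commutator estimate is from [Fr, DL]. We prove what we need from these sources.

## 2. Three elementary lemmas

Let $\mathcal G$ be the set of $C^4$ maps $\Theta:\mathbb R^d\to\mathbb R^d$ with $|\Theta-\mathrm{id}|_4\le\frac12$. It is convex, and complete for the distance $|\cdot|_4$. Each $\Theta\in\mathcal G$ is a $C^4$ diffeomorphism with $\det D\Theta\ge2^{-d}$ and $|(D\Theta)^{-1}|_3\lesssim1$. Composition extends to distributions of order at most three by
$$\langle w\circ\Theta,\phi\rangle=\big\langle w,(\phi/\det D\Theta)\circ\Theta^{-1}\big\rangle.\tag{6}$$
For $\Theta_0,\Theta_1\in\mathcal G$ and $\lambda\in[0,1]$, we write in this section $\Theta_\lambda=(1-\lambda)\Theta_0+\lambda\Theta_1$.

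**Lemma 1.** *Let $p\in\{1,2\}$ and $\Theta,\Theta_0,\Theta_1\in\mathcal G$.*

(a) *For $-3\le k\le1$ we have $\|w\circ\Theta\|_{k,p}\lesssim\|w\|_{k,p}$, and $(w,\Theta)\mapsto w\circ\Theta$ is continuous from $W^{k,p}\times\mathcal G$ to $W^{k,p}$.*

(b) *For $k=0,1$ we have $\|w\circ\Theta_1-w\circ\Theta_0\|_{-k-1,p}\lesssim|\Theta_1-\Theta_0|_{k+1}\|w\|_{-k,p}$.*

(c) *For $k=1,2,3$ and $Y=\Theta-\mathrm{id}$,*
$$\Big\|w\circ\Theta-\sum_{j<k}\tfrac1{j!}D^jw[Y^{\otimes j}]\Big\|_{-k,p}\lesssim|Y|_3^k\,\|w\|_{L^p}.$$

*Proof.* For $k=0,1$, the bound in (a) follows from a change of variables and the chain rule. The identity
$$(\nabla w)\circ\Theta=(D\Theta)^{-\top}\nabla(w\circ\Theta)$$
and (1) give $\|(\nabla w)\circ\Theta\|_{k-1,p}\lesssim\|w\circ\Theta\|_{k,p}$ for $k=0,-1,-2$. The negative orders follow by downward induction. Continuity in $\Theta$ is clear for $w\in C_c^\infty$. Joint continuity follows by density and the uniform bound.

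For (b) and (c), take $w\in C_c^\infty$ by density. The expressions to be estimated are
$$\int_0^1(\nabla w)\circ\Theta_\lambda\cdot(\Theta_1-\Theta_0)\,d\lambda\qquad\text{and}\qquad\int_0^1\frac{(1-\lambda)^{k-1}}{(k-1)!}\big((D^kw)\circ(\mathrm{id}+\lambda Y)\big)[Y^{\otimes k}]\,d\lambda .$$
Apply (a) and (1). ∎

Fix a smooth, even, compactly supported probability density $\rho$. Let $J_\varepsilon$ be convolution with $\rho_\varepsilon=\varepsilon^{-d}\rho(\cdot/\varepsilon)$.

**Lemma 2.** *Let $F'$ be globally Lipschitz, let $\phi\in C_c^\infty$, and put $\Lambda_\varepsilon(w)=\int\phi\,F(J_\varepsilon w)\,dx$. For $w\in L^2$ and $\Theta_0,\Theta_1\in\mathcal G$, uniformly in $\varepsilon$,*
$$|\Lambda_\varepsilon(w\circ\Theta_1)-\Lambda_\varepsilon(w\circ\Theta_0)|\le C_{F,\phi}\,(1+\|w\|_{L^2}^2)\,|\Theta_1-\Theta_0|_1 .$$

*Proof.* By density, take $w\in C_c^\infty$. The function $w_\lambda=w\circ\Theta_\lambda$ solves $\partial_\lambda w_\lambda=\xi\cdot\nabla w_\lambda$, where $\xi=(D\Theta_\lambda)^{-1}(\Theta_1-\Theta_0)$ satisfies $|\xi|_1\lesssim|\Theta_1-\Theta_0|_1$. Hence
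$$\frac d{d\lambda}\Lambda_\varepsilon(w_\lambda)=-\int\operatorname{div}(\phi\xi)\,F(J_\varepsilon w_\lambda)+\int\phi\,F'(J_\varepsilon w_\lambda)\,c,$$
where $c=J_\varepsilon(\xi\cdot\nabla w_\lambda)-\xi\cdot\nabla J_\varepsilon w_\lambda$. Integration by parts gives
$$c(x)=\int(\xi(y)-\xi(x))\cdot\nabla\rho_\varepsilon(x-y)\,w_\lambda(y)\,dy-J_\varepsilon(w_\lambda\operatorname{div}\xi)(x).$$
Since $\int|y||\nabla\rho_\varepsilon(y)|\,dy$ does not depend on $\varepsilon$, Young's inequality gives $\|c\|_{L^2}\lesssim|\xi|_1\|w\|_{L^2}$. Now use the quadratic growth of $F$ and the linear growth of $F'$, and integrate in $\lambda$. ∎

For $s<t$, define the *smoothed Euler step*
$$\Psi_{st}=\mathrm{id}+Y_{st},\qquad Y_{st}=J_\eta(X_{st}+\mathbb L_{st}),\qquad\eta=\omega(s,t)^{1/3}.$$

**Lemma 3.** *There is $\omega_0\in(0,1]$, depending only on $d$ and $\alpha$, such that the following holds whenever $\omega:=\omega(s,t)\le\omega_0$.*

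(a) *$\Psi_{st}\in\mathcal G$, and $|\Psi_{st}\circ\Theta-\Theta|_4\lesssim\omega^\kappa$ for all $\Theta\in\mathcal G$.*

(b) *$|\Psi_{sm}\circ\Psi_{mt}-\Psi_{st}|_1\lesssim\omega^{1+\kappa}$ for $s<m<t$.*

(c) *For $p\in\{1,2\}$ and $\|w\|_{L^p}\le1$,*
$$\begin{gathered}\|w\circ\Psi_{st}-w\|_{-1,p}\lesssim\omega^\alpha,\qquad\|w\circ\Psi_{st}-w-B^1_{st}w\|_{-2,p}\lesssim\omega^{2\alpha},\\ \|w\circ\Psi_{st}-w-(B^1_{st}+B^2_{st})w\|_{-3,p}\lesssim\omega^{1+\kappa}.\end{gathered}$$

*Proof.* For $j=0,1,2$ and $\eta\le1$ we have $|J_\eta\psi|_{k+j}\lesssim\eta^{-j}|\psi|_k$. Since $\rho$ is even, we also have $|J_\eta\psi-\psi|_k\lesssim\eta^j|\psi|_{k+j}$. Omitting the subscript $st$, we get from (2)
$$|Y|_4\lesssim\omega^\kappa,\qquad|Y|_3\lesssim\omega^\alpha,\qquad|Y-X|_2\lesssim\omega^{\alpha+1/3},\qquad|Y-X-\mathbb L|_1\lesssim\omega^{1+\kappa}.\tag{7}$$
The first bound and the chain rule give (a) when $\omega_0$ is small. Below we use that $3\alpha$ and $2\alpha+\frac13$ both exceed $1+\kappa$.

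For (b), write $\equiv$ for equality up to $O(\omega^{1+\kappa})$ in $|\cdot|_1$. Then
$$Y_{sm}\circ\Psi_{mt}\equiv Y_{sm}+(Y_{mt}\cdot\nabla)Y_{sm}\equiv Y_{sm}+(X_{mt}\cdot\nabla)X_{sm}.$$
Indeed, the first error is $\lesssim|Y_{sm}|_3|Y_{mt}|_1^2\lesssim\omega^{3\alpha}$ by Taylor's formula, and the second is $\lesssim\omega^{2\alpha+1/3}$ by (7). By the last bound in (7) and the identity in (2),
$$\Psi_{sm}\circ\Psi_{mt}-\Psi_{st}\equiv(X+\mathbb L)_{mt}+(X+\mathbb L)_{sm}+(X_{mt}\cdot\nabla)X_{sm}-(X+\mathbb L)_{st}=0 .$$

For (c), apply Lemma 1(c) with $k=1,2,3$. It remains to compare the Taylor polynomials with the operators $B^1$ and $B^2$. For $k=2$, the difference is $(Y-X)\cdot\nabla w$, which is $O(\omega^{2\alpha})$ in $W^{-1,p}$ by (1), (2) and the last bound in (7). For $k=3$, it is
$$(Y-X-\mathbb L)\cdot\nabla w+\tfrac12(Y^iY^j-X^iX^j)\partial_{ij}w,$$
which is $O(\omega^{1+\kappa}+\omega^{2\alpha+1/3})$ in $W^{-2,p}$ by (1) and (7). ∎

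## 3. The main identity

Fix $s<t$ with $\omega:=\omega(s,t)\le\omega_0$.

**Dyadic intervals.** By continuity, every interval $I=[a,b]$ has an interior point $m$ with $\omega(a,m)=\omega(m,b)$. By superadditivity, this common value is at most $\frac12\omega(a,b)$. Put $I^-=[a,m]$ and $I^+=[m,b]$.

Repeated bisection of $[s,t]$ gives partitions $\mathcal D_n$, $n\ge0$, into $2^n$ intervals with $b-a\le\omega(a,b)\le2^{-n}\omega$. Let $\mathcal D=\bigcup_n\mathcal D_n$. The letters $a,m,b$ always refer to the interval $I$ at hand.

**Maps attached to the intervals.** Define recursively
$$Q_{[s,t]}=\mathrm{id},\qquad Q_{I^+}=Q_I,\qquad Q_{I^-}=\Psi_{mb}\circ Q_I,\qquad\text{and put}\qquad P_I=\Psi_{ab}\circ Q_I .$$
Note that $Q_{I^-}=P_{I^+}$.

Let $C_0$ be the constant in Lemma 3(a). Decrease $\omega_0$ so that $C_0\omega_0^\kappa\sum_{j\ge0}2^{-j\kappa}\le\frac12$. By induction on $n$, for $I\in\mathcal D_n$,
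$$|Q_I-\mathrm{id}|_4\le C_0\omega^\kappa\sum_{j=1}^n2^{-j\kappa},\qquad|P_I-Q_I|_4\le C_0\omega^\kappa2^{-n\kappa},$$
and so $P_I,Q_I\in\mathcal G$. Since $P_{I^-}-P_I=(\Psi_{am}\circ\Psi_{mb}-\Psi_{ab})\circ Q_I$, Lemma 3(b) gives
$$\sum_{I\in\mathcal D}|P_{I^-}-P_I|_1\lesssim\sum_{n\ge0}2^n(2^{-n}\omega)^{1+\kappa}\lesssim\omega^{1+\kappa}.\tag{8}$$

For $r\in(s,t]$, let $I_n(r)$ be the interval of $\mathcal D_n$ with $a<r\le b$. Consecutive terms of the sequence $Q_{I_n(r)}$ differ by at most $C_0\omega^\kappa2^{-n\kappa}$ in $|\cdot|_4$. Hence the step functions $r\mapsto Q_{I_n(r)}$ converge uniformly to a function $r\mapsto\Theta_r\in\mathcal G$, and
$$|\Theta_r-\mathrm{id}|_4\lesssim\omega^\kappa.\tag{9}$$
None of these maps depends on $u$ or $F$.

**Proposition 4.** *If $F'$ is globally Lipschitz, then, in the sense of distributions,*
$$v_t-v_s\circ\Psi_{st}=\int_s^th_r\circ\Theta_r\,dr+\sum_{I\in\mathcal D}\big(v_a\circ P_{I^-}-v_a\circ P_I\big).\tag{10}$$

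*Proof.* Fix $\phi\in C_c^\infty$ and let $\Lambda_\varepsilon$ be as in Lemma 2.

*Step 1: telescoping.* Put $E_I=\Lambda_\varepsilon(u_b\circ Q_I)-\Lambda_\varepsilon(u_a\circ P_I)$. In $E_I-E_{I^-}-E_{I^+}$ the terms containing $u_b$ and $u_m$ cancel, because $Q_{I^+}=Q_I$ and $Q_{I^-}=P_{I^+}$. Summing over the first $n$ generations gives
$$\Lambda_\varepsilon(u_t)-\Lambda_\varepsilon(u_s\circ\Psi_{st})=\sum_{I\in\mathcal D_n}E_I+\sum_{j<n}\sum_{I\in\mathcal D_j}\big[\Lambda_\varepsilon(u_a\circ P_{I^-})-\Lambda_\varepsilon(u_a\circ P_I)\big].\tag{11}$$
We let $n\to\infty$ and then $\varepsilon\to0$.

For $w\in L^2$ and $\Theta\in\mathcal G$, we have $\Lambda_\varepsilon(w\circ\Theta)\to\langle F(w)\circ\Theta,\phi\rangle$ as $\varepsilon\to0$. By Lemma 2 and (8), the double sum in (11) is dominated by a convergent series independent of $\varepsilon$. So the left side and the double sum converge to the corresponding terms of (10), tested against $\phi$. It remains to treat $\sum_{I\in\mathcal D_n}E_I$.

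*Step 2: $n\to\infty$ with $\varepsilon$ fixed.* Write
$$w_I:=u_b-u_a\circ\Psi_{ab}=\int_Ig_r\,dr+e_I .$$
For $I\in\mathcal D_n$ and $n$ large, (3) and Lemma 3(c) give $\|e_I\|_{-3,2}\le\varpi(a,b)^\gamma+C_u\,\omega(a,b)^{1+\kappa}$. Both exponents exceed $1$, so superadditivity gives $\sum_{I\in\mathcal D_n}\|e_I\|_{-3,2}\to0$.

The derivative of $\Lambda_\varepsilon$ is
$$\Lambda_\varepsilon'(w)=J_\varepsilon\big(\phi\,F'(J_\varepsilon w)\big).$$
It is Lipschitz from $H^{-3}$ to $H^3$, because $J_\varepsilon$ is bounded from $H^{-3}$ to $L^2$ and from $L^2$ to $H^3$. Since $u_a\circ P_I=(u_b-w_I)\circ Q_I$, we have
$$E_I=\langle w_I\circ Q_I,\ell_I\rangle,\qquad\ell_I:=\int_0^1\Lambda_\varepsilon'\big((u_b-\lambda w_I)\circ Q_I\big)\,d\lambda .$$
The functions $\ell_I$ are bounded in $H^3$, uniformly in $I$. By Lemma 1(a), the total contribution of the $e_I$ therefore tends to zero.

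Now fix $r$ and take $I=I_n(r)$. Then $u_b\to u_r$ and $w_I\to0$ in $H^{-3}$, while $Q_I\to\Theta_r$ in $\mathcal G$. By Lemma 1(a), $\ell_I\to\Lambda'_\varepsilon(u_r\circ\Theta_r)$ in $H^3$, and $g_r\circ Q_I\to g_r\circ\Theta_r$ in $H^{-1}$ for almost every $r$. Dominated convergence gives
$$\lim_{n\to\infty}\sum_{I\in\mathcal D_n}E_I=\int_s^t\big\langle g_r\circ\Theta_r,\Lambda_\varepsilon'(u_r\circ\Theta_r)\big\rangle\,dr.\tag{12}$$

*Step 3: $\varepsilon\to0$.* For $w\in H^1$ we have $\|\Lambda'_\varepsilon(w)\|_{1,2}\le C_{F,\phi}(1+\|w\|_{1,2})$. Also $\Lambda'_\varepsilon(w)\to\phi F'(w)$ in $L^2$, and hence weakly in $H^1$. The integrand in (12) is thus dominated by a constant times $\|g_r\|_{-1,2}(1+\|u_r\|_{1,2})$, which is integrable. For almost every $r$ it converges to
$$\big\langle g_r\circ\Theta_r,\ \phi\,(F'(u_r)\circ\Theta_r)\big\rangle=\big\langle g_r,\ F'(u_r)\,\big((\phi/\det D\Theta_r)\circ\Theta_r^{-1}\big)\big\rangle=\langle h_r\circ\Theta_r,\phi\rangle .$$
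Here we used (4) and (6); for $w\in H^{-1}$, formula (6) extends to $H^1$ test functions by density. This proves (10). ∎

## 4. Proof of part (i)

Here $|F(z)|\le Cz^2$ and $|F'(z)|\le C|z|$. Hence $M:=\sup_r\|v_r\|_{L^1}$ is finite. By Cauchy–Schwarz, $v\in L^1(0,T;W^{1,1})$ and $h\in L^1(0,T;W^{-1,1})$. Define the control $H(s,t)=\int_s^t\|h_r\|_{-1,1}\,dr$.

Suppose $\omega=\omega(s,t)\le\omega_0$, and write $H=H(s,t)$. By Lemma 1(b) and (8), the series in (10) converges absolutely in $W^{-1,1}$, with norm $\lesssim M\omega^{1+\kappa}$. By Lemma 1(a), Lemma 1(b) and (9),
$$\|h_r\circ\Theta_r\|_{-1,1}\lesssim\|h_r\|_{-1,1},\qquad\|h_r\circ\Theta_r-h_r\|_{-2,1}\lesssim\omega^\kappa\|h_r\|_{-1,1}.$$
Insert these bounds in (10), and expand $v_s\circ\Psi_{st}$ by Lemma 3(c) with $p=1$. This gives
$$\begin{gathered}\|v_t-v_s\|_{-1,1}\lesssim M\omega^\alpha+H,\qquad\|v_t-v_s-B^1_{st}v_s\|_{-2,1}\lesssim M\omega^{2\alpha}+H,\\ \|v^\natural_{st}\|_{-3,1}\lesssim\omega^\kappa(M\omega+H).\end{gathered}$$
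Since $2\alpha\le1$ and $H$ is bounded, (5) follows with $\sigma=C(\omega+H)$ for a large constant $C$. The left sides of (5) are bounded uniformly in $s,t$, so enlarging $C$ also covers the case $\omega(s,t)>\omega_0$.

It remains to prove continuity. Take $F(z)=z^2$ in the first bound of (5) and test against $1$. This shows that $t\mapsto\|u_t\|_{L^2}$ is continuous. The path $u$ is also weakly continuous in $L^2$, being bounded in $L^2$ and continuous in $H^{-3}$. Hence $u\in C([0,T];L^2)$. Since $|F(y)-F(z)|\le C(|y|+|z|)|y-z|$, we get $v\in C([0,T];L^1)$. ∎

## 5. Proof of part (ii)

The estimates of Section 4 localize. Given $\zeta\in C_c^\infty$, choose $\chi\in C_c^\infty$ equal to $1$ within distance $1$ of $\operatorname{supp}\zeta$. Maps in $\mathcal G$ move points by at most $\frac12$, and $B^1,B^2$ are local operators. So, after multiplying by $\zeta$, we may replace $(v,h)$ by $(\chi v,\chi h)$ in every term. This proves:

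> $(*)$ If $v$ is bounded in $L^1_{\rm loc}$, $h\in L^1(0,T;W^{-1,1}_{\rm loc})$, and (10) holds whenever $\omega(s,t)\le\omega_0$, then (5) holds locally.

Together with $u\in C([0,T];L^2)$, this already gives (ii) when $F''$ is bounded. It also gives (ii) when $u$ is locally bounded, after modifying $F$ outside the range of $u$ on $[0,T]\times\operatorname{supp}\chi$.

For the general case we truncate $F$. The following lemma supplies the local $L^1$ bound needed to remove the truncation.

**Lemma 5.** *For every ball $K$ there are a constant $C$ and a function $0\le\chi\in C_c^\infty$ with the following property. If $F\ge0$ is as in (i) and $\omega(s,t)\le\omega_0$, then*
$$\int_Kv_t\le C\int\chi v_s+C\int_s^t\|\chi h_r\|_{-1,1}\,dr,$$
*and the same holds with $v_s$ and $v_t$ interchanged.*

*Proof.* Put $\zeta_R(x)=\min\{1,(R-|x|)_+\}$. Let $P,P'\in\mathcal G$ and $\delta=|P'-P|_1$. Then $|(P')^{-1}\circ P-\mathrm{id}|_1\lesssim\delta$, so a change of variables gives, for $0\le w\in L^1$,
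$$\langle w\circ P',\zeta_R\rangle\le e^{C\delta}\langle w\circ P,\zeta_{R+C\delta}\rangle.\tag{13}$$
Call the passage between $w\circ P$ and $w\circ P'$ a *jump* of size $\delta$.

Fix $n$. For each $I$ of generation at most $n$, we join $v_a\circ P_I$ to $v_b\circ Q_I$ by a finite chain of functions, as follows.

- If $I\in\mathcal D_n$, pass directly from one to the other. Call this a *move*.
- Otherwise, jump from $v_a\circ P_I$ to $v_a\circ P_{I^-}$, then follow the chains of $I^-$ and $I^+$.

Preceded by the jump from $v_s$ to $v_s\circ\Psi_{st}$, the chain of $[s,t]$ joins $v_s$ to $v_t$. By (8), its jumps have total size $\lesssim1$.

Start at either end of the chain, with $R$ so large that $\zeta_R=1$ on $K$, and apply (13) at each jump. The total increase of $R$ and the product of the factors $e^{C\delta}$ are bounded independently of $n$.

The move at $I$ changes the pairing with $\zeta_R$ by $\langle(v_b-v_a\circ\Psi_{ab})\circ Q_I,\zeta_R\rangle$. Choose $\chi=1$ on a sufficiently large ball. By (10) on $[a,b]$ and the bounds of Section 4, this change has absolute value
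$$\lesssim\int_I\|\chi h_r\|_{-1,1}\,dr+M\omega(a,b)^{1+\kappa}.$$
Sum over $I\in\mathcal D_n$ and let $n\to\infty$. The terms containing $M$ vanish, which proves the lemma. ∎

*Truncation.* Identity (10) is linear in $F$ and holds for affine $F$, so we may assume $F(0)=F'(0)=0$. Define $G$ by $G(0)=0$ and $G'(z)=\operatorname{sgn}(z)|F'(z)|$. Then $|F|\le G$, $|G'|=|F'|$, and $|G''|=|F''|$ almost everywhere.

For $N\ge1$, choose $R_N^\pm\ge N$ with
$$|F'(\pm R_N^\pm)|\le1+\inf_{z\ge N}|F'(\pm z)| .$$
Let $T_N$ be the truncation to $[-R_N^-,R_N^+]$, and put
$$F_N(z)=\int_0^zF'(T_Ny)\,dy,\qquad G_N(z)=\int_0^zG'(T_Ny)\,dy .$$
These functions satisfy the hypotheses of (i), and they agree with $F$ and $G$ on $[-N,N]$. Moreover,
$$|F_N|\le G_N\le G+|z|,\qquad|F_N'|=|G_N'|\le1+|F'|,\qquad|F_N''|,|G_N''|\le|F''|\ \text{ a.e.}$$
By (4), the hypothesis of (ii) and dominated convergence, $F_N'(u)g\to F'(u)g$ and $G_N'(u)g\to G'(u)g$ in $L^1(0,T;W^{-1,1}_{\rm loc})$.

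*A uniform local bound.* Choose a time $\tau$ with $u_\tau\in H^1$ and $F'(u_\tau)\nabla u_\tau\in L^1_{\rm loc}$; almost every time qualifies. On any ball $K$, the gradients $\nabla G_N(u_\tau)$ are bounded in $L^1(K)$. The functions $G_N(u_\tau)$ are uniformly bounded on $K\cap\{|u_\tau|\le c\}$, which has positive measure for large $c$. By Poincaré's inequality, $G_N(u_\tau)$ is bounded in $L^1_{\rm loc}$.

Every time $t$ is reached from $\tau$ in a bounded number of steps with $\omega\le\omega_0$. Lemma 5 therefore bounds $G_N(u_t)$ in $L^1_{\rm loc}$, uniformly in $N$ and $t$. By Fatou's lemma, $\sup_t\int_KG(u_t)<\infty$ for every ball $K$.

*Passage to the limit.* By dominated convergence, $F_N(u_t)\to F(u_t)$ and $G_N(u_t)\to G(u_t)$ in $L^1_{\rm loc}$ for every $t$, with bounds uniform in $t$. We may therefore pass to the limit in (10), the series being dominated by Lemma 1(b) and (8). By $(*)$, the estimates (5) hold locally for both $F(u)$ and $G(u)$. The same limit gives $\nabla v=F'(u)\nabla u$, so $v\in L^1(0,T;W^{1,1}_{\rm loc})$.

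Finally, (5) shows that $t\mapsto\int\zeta\,G(u_t)$ is continuous for every $0\le\zeta\in C_c^\infty$. Since $u\in C([0,T];L^2)$ and $|F|\le G$, the generalized dominated convergence theorem gives $v\in C([0,T];L^1_{\rm loc})$. ∎
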